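\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gh}{\hat{\gamma}}
\newcommand{\Kh}{\hat{K}}
\newcommand{\chih}{\hat{\chi}}
\newcommand{\Dh}{\hat{\Delta}}
\newcommand{\lh}{\hat{\lambda}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
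\numberwithin{equation}{section}

\title[Discrete curvature and the matrix Laplacian]{Discrete curvature and the spectrum of the matrix Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a lower bound on the discrete Gauss curvature of three hermitian matrices bounds each eigenvalue of their discrete Laplacian, without assuming that the matrices come from a surface. If the iterated commutators have semiclassical size and the discrete Euler characteristic stays below $4$, then every eigenvalue is at least the corresponding eigenvalue of the round fuzzy sphere, up to an error $O(\hbar)$. The order of the error and the number $4$ are optimal, and the statement is false for four matrices.

We also prove that, for every unital matrix regularization of a closed connected surface embedded in $\R^m$, the eigenvalues of the discrete Laplacian converge with multiplicity to those of the surface. Nothing is assumed about the eigenmatrices.
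\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent Once a geometric quantity has been written in terms of Poisson brackets of embedding coordinates, it can be evaluated on hermitian matrices $X^1,\dots,X^m$, with the bracket
\[
\{A,B\}=\frac1{i\hbar}[A,B].
\]
This substitution comes from the regularization of membranes \cite{Hop}. Arnlind, Hoppe and Huisken \cite{AHH} used it to obtain a discrete area density, Gauss curvature, Euler characteristic and Laplacian:
\begin{align}
\gh&=\Big(\sum_{i<j}\{X^i,X^j\}^2\Big)^{1/2},\label{eq:gamma}\\
\Kh&=\gh^{-2}\sum_{j,k,l}\Big(\tfrac12\{\{X^j,X^k\},X^k\}\{\{X^j,X^l\},X^l\}
-\tfrac14\{\{X^j,X^k\},X^l\}^2\Big)\gh^{-2},\label{eq:K}\\
\chih&=\hbar\Tr(\gh\Kh),\qquad
\Dh A=\sum_j\gh^{-1}\{\gh^{-1}\{A,X^j\},X^j\}.\label{eq:Delta}
\end{align}
The last three do not depend on the value of $\hbar$. For $N\times N$ matrices with $\gh>0$, the operator $-\Dh$ has $N^2$ eigenvalues $0=\lh_0\le\lh_1\le\cdots$.

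The final theorem of \cite{AHH} is an analogue of the Lichnerowicz estimate. It starts from a $C^2$-convergent matrix regularization of an embedded surface, together with a sequence of eigenmatrices that $C^2$-converges to a (non-constant) function. The conclusion is that $\Kh\ge\kappa$ forces the limit of the eigenvalues to be at least $2\kappa$. This does not bound $\lh_1$, since eigenmatrices are not known to converge. It also requires the surface to be given, and the authors of \cite{AHH} expect that conditions on the matrices should be enough.

We remove both restrictions. Consider three hermitian matrices whose iterated brackets are bounded and for which $\gh$ is bounded from below. Our main result, Theorem~\ref{thm:main}, states that
\begin{equation}\label{eq:intro}
\Kh\ge\kappa>0,\quad\chih\le4-\delta
\qquad\Longrightarrow\qquad
\lh_k\ge\kappa\,l(l+1)-C\hbar,\quad l=\lfloor\sqrt k\rfloor,
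\end{equation}
where $C$ depends only on $k,\kappa,\delta$ and the assumed bounds. In particular $\lh_1\ge2\kappa-C\hbar$. The numbers $\kappa\,l(l+1)$ are the eigenvalues of the round fuzzy sphere of curvature $\kappa$. We show by examples that the error $C\hbar$ cannot be replaced by $o(\hbar)$, so that the exact inequality $\lh_1\ge2\kappa$ is false. We also show that $4$ cannot be increased, and that \eqref{eq:intro} fails for four matrices. The hypotheses involve only the matrices, but the proof does use geometry: it constructs a convex surface whose eigenvalues agree with the $\lh_k$ up to $O(\hbar)$, and applies to it the comparison theorem of Lin, Wang and Xu \cite{LWX}.

When a surface is given, in any codimension and of any genus, Theorem~\ref{thm:spectrum} shows that
\begin{equation}\label{eq:intro2}
\lh_k\longrightarrow\lambda_k(\Sigma)\qquad\text{for every }k,
\end{equation}
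for all unital matrix regularizations that are merely $C^1$-convergent. This contains the eigenvalue bound of \cite{AHH}.

For Berezin--Toeplitz quantization with respect to the area form, agreement of the two spectra was argued by Adachi, Ishiki, Kanno and Matsumoto \cite{AIKM}. Their argument takes for granted that the symbols of the eigenmatrices converge, which is the main point proved here. Fine \cite{Fin} and Keller, Meyer and Seyyedali \cite{KMS} proved spectral convergence for other finite-dimensional operators, built from projective embeddings. Ioos, Kazhdan and Polterovich \cite{IKP} studied triples that almost satisfy the relations of $su(2)$, under a dimension bound that plays the same role as our bound on $\chih$. Our main tool is a variant of the Dirac operator of Berenstein and Dzienkowski \cite{BD} (see also \cite{Lor}). The idea of using the lowest modes of such operators as coherent states is taken from \cite{BD,Ish,SS}.

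Section~\ref{sec:prelim} fixes the notation. In Section~\ref{sec:coherent} we construct coherent states and prove a matrix version of Rellich's compactness theorem, from which \eqref{eq:intro2} is deduced in Section~\ref{sec:reg}. Section~\ref{sec:three} contains the proof of \eqref{eq:intro} and ends with the examples.

\section{Preliminaries}\label{sec:prelim}

\noindent We work with sequences of $N_\alpha\times N_\alpha$ matrices and positive numbers $\hbar_\alpha\to0$. The index $\alpha$ is usually omitted, and all assertions are meant for large $\alpha$. The symbols $\|\cdot\|$, $O(\cdot)$ and $o(\cdot)$ refer to the operator norm. We also write $\|A\|_F^2=\Tr A^\dagger A$ and $\|A\|_2^2=2\pi\hbar\|A\|_F^2$. The letters $c,C$ denote positive constants independent of $\alpha$. Surfaces are smooth, closed, connected and oriented, and $0=\lambda_0<\lambda_1\le\cdots$ are the eigenvalues of $-\Delta$.

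Let $\Sigma$ be immersed in $\R^m$ by $x^1,\dots,x^m$, with area form $dA$ and symplectic form $\omega=\gamma^{-1}dA$, $\gamma>0$. If the $x^i$ and the Poisson bracket of $\omega$ are inserted in the formulas for $\gh$, $\Kh$ and $\Dh$, one obtains $\gamma$, the Gauss curvature $K$ and the Laplacian $\Delta$ \cite[Section 3]{AHH}.

\begin{definition}\label{def:reg}
A \emph{unital matrix regularization} of $(\Sigma,\omega)$ is a sequence of linear maps $T$ from $C^\infty(\Sigma,\R)$ to hermitian matrices, with $\hbar N$ bounded, such that for all $f,h$
\begin{gather*}
T(f)=O(1),\qquad T(1)=1+o(1),\qquad T(f)T(h)=T(fh)+o(1),\\
\{T(f),T(h)\}=T(\{f,h\})+o(1),\qquad 2\pi\hbar\Tr T(f)\to\int_\Sigma f\omega .
\end{gather*}
\end{definition}

\noindent This is $C^1$-convergence in the terminology of \cite{AHH}. No rate and no uniformity in $f,h$ is required. The condition on $T(1)$ is implicit in the eigenvalue bound of \cite{AHH}, where both $\gh$ and $\gh^{-1}$ are assumed to converge. We extend $T$ complex linearly.

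Next we recall a functional calculus. Let $Z^1,\dots,Z^m$ be bounded hermitian sequences, and let $\Pi^j_t$ be the eigenprojections of $Z^j$. For $u\in C^\infty(\R^m)$ put
\[
u(Z)=\frac12\sum_{t}u(t)\big(\Pi^1_{t_1}\cdots\Pi^m_{t_m}+\Pi^m_{t_m}\cdots\Pi^1_{t_1}\big).
\]
This is hermitian for real $u$, and depends only on the values of $u$ on a fixed cube. After multiplying $u$ by a cutoff, we can therefore write it as the integral of a Schwartz function of $\xi$ against $e^{i\xi_1Z^1}\cdots e^{i\xi_mZ^m}$ and the reversed product. In particular $u(Z)=O(1)$. If the $\{Z^i,Z^j\}$ are bounded, Duhamel's formula
\[
[e^{itZ},A]=i\int_0^te^{isZ}[Z,A]e^{i(t-s)Z}ds
\]
gives, uniformly for $u,v$ in bounded subsets of $C^\infty(\R^m)$ and for all matrices $A$,
\begin{gather}
u(Z)v(Z)=(uv)(Z)+O(\hbar),\label{eq:fc1}\\
\|[u(Z),A]\|\le C\sum_i\|[Z^i,A]\|,\qquad \|[u(Z),A]\|_2\le C\sum_i\|[Z^i,A]\|_2,\label{eq:fc2}\\
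\Big\|\{u(Z),A\}-\sum_i(\partial_iu)(Z)\{Z^i,A\}\Big\|\le C\sum_{i,j}\big\|[Z^j,\{Z^i,A\}]\big\|.\label{eq:fc3}
\end{gather}

Finally, we need the following comparison theorem. We include a short proof for convenience, with no claim of originality.

\begin{theorem}[Lin--Wang--Xu \cite{LWX}]\label{thm:LWX}
If $K\ge\kappa>0$ on $\Sigma$, then $\lambda_k\ge\kappa\,l(l+1)$ for $k\ge l^2$.
\end{theorem}

\begin{proof}
The surface is a sphere. Let $B_j=2\bar\partial^*\bar\partial$ act on sections of the $j$th power of the holomorphic tangent bundle. Then $B_0=-\Delta$ and $\dim\ker B_j=2j+1$. The metric identifies the target of $\bar\partial$ with the next power, and the Weitzenb\"ock formula reads $2\bar\partial\bar\partial^*=B_{j+1}+2(j+1)K>0$. Hence $\lambda_{i+2j+1}(B_j)\ge\lambda_i(B_{j+1})+2(j+1)\kappa$. Using this for $j=0,\dots,l-1$ gives $\lambda_{l^2}(B_0)\ge\kappa\,l(l+1)$.
\end{proof}

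\section{Coherent states and compactness}\label{sec:coherent}

\noindent In this section $\Sigma\subset\R^m$ is embedded, $|\Sigma|$ is its area, and $\{\cdot,\cdot\}_0$ is the Poisson bracket of $dA$. Fix a real continuous linear extension map $C^\infty(\Sigma)\ni f\mapsto\tilde f\in C^\infty(\R^m)$ with $\tilde1=1$, such that $\tilde f$ is constant on the fibres of a fixed tubular neighbourhood. Given $Z^1,\dots,Z^m$, set
\[
Q(f)=\tilde f(Z).
\]
The following notion will be applied both to embedding coordinates and to a discrete Gauss map.

\begin{definition}
Bounded hermitian sequences $Z^1,\dots,Z^m,b$ form a \emph{sheet over $\Sigma$} if
\begin{enumerate}
\item[(S1)] $u(Z)=o(1)$ for every smooth $u$ that vanishes on $\Sigma$;
\item[(S2)] $b\ge\eps^2$ for a constant $\eps>0$, $\{Z^i,b\}=O(1)$, and
\[
\{Z^i,Z^j\}=b\,Q(\{x^i,x^j\}_0)+o(1);
\]
\item[(S3)] $\limsup2\pi\hbar\Tr b<2|\Sigma|$.
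\end{enumerate}
\end{definition}

\noindent We fix a sheet for the rest of the section. Note that $\hbar N$ is bounded, and that $[b,Q(f)]=O(\hbar)$ by \eqref{eq:fc2}.

\begin{lemma}\label{lem:Q}
One has $Q(f)Q(h)=Q(fh)+O(\hbar)$, uniformly on bounded subsets of $C^\infty(\Sigma)$. For fixed $f,h$ one has $\{Q(f),Q(h)\}=b\,Q(\{f,h\}_0)+o(1)$.
\end{lemma}

\begin{proof}
The function $u=\tilde f\tilde h-\widetilde{fh}$ vanishes on the tubular neighbourhood, so $u=uw$ for a fixed $w$ vanishing on $\Sigma$. By \eqref{eq:fc1} and (S1), $\|u(Z)\|\le o(1)\|u(Z)\|+C\hbar$. This gives the first claim. By (S2), the matrices $\{Z^i,Z^j\}$ commute with the $Z^k$ up to $o(1)$. Two applications of \eqref{eq:fc3} then give
\[
\{Q(f),Q(h)\}=\sum_{i,j}(\partial_i\tilde f\,\partial_j\tilde h)(Z)\{Z^i,Z^j\}+o(1),
\]
and the second claim follows from (S1) and (S2).
\end{proof}

\subsection{The Dirac operator at a point}

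For $p\in\Sigma$ and an oriented orthonormal basis $e_1,e_2$ of $T_p\Sigma$, define
\[
\phi_1=e_1\cdot(x-p),\qquad\phi_2=e_2\cdot(x-p),\qquad\phi_3=|x-p|^2,
\]
\[
Y_j=\hbar^{-1/2}Q(\phi_j),\qquad D=D_p=\sum_{j=1}^3Y_j\otimes\sigma_j,
\]
where $\sigma_j$ are the Pauli matrices. An $N\times N$ matrix acts on $\C^N\otimes\C^2$ through the first factor. A change of basis conjugates $D_p$ by a unitary of $\C^2$. We choose the bases measurably in $p$, and smoothly near a point at which we differentiate. Let $P^L_p$ be the spectral projection of $D_p$ for $[-L,L]$. All constants below are uniform in $p$.

The localization of a vector at $p$ is measured by
\[
|v|_1=\|v\|+\sum_j\|Y_jv\|,\qquad|v|_2=|v|_1+\sum_{j,k}\|Y_jY_kv\|.
\]
Since $[Y_j,Y_k]=O(1)$, we have $D^2=\sum Y_j^2+O(1)$. This gives the first of the estimates
\begin{equation}\label{eq:elliptic}
|v|_1\le C(\|Dv\|+\|v\|),\qquad|v|_2\le C(\|D^2v\|+\|v\|).
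\end{equation}
The second follows by applying the first to $Y_kv$ and to $Dv$. The functions $\phi_1,\phi_2$ are coordinates near $p$, and $\phi_3\ge c$ elsewhere. Hence a function vanishing at $p$ is of the form $\sum f_j\phi_j$, and one vanishing to second order is of the form $\sum f_{jk}\phi_j\phi_k$. By Lemma~\ref{lem:Q}, uniformly for $f$ bounded in $C^\infty(\Sigma)$,
\begin{equation}\label{eq:taylor}
\|(Q(f)-f(p))v\|\le
\begin{cases}C\hbar^{1/2}|v|_1&\text{always},\\ C\hbar|v|_2&\text{if }df(p)=0.\end{cases}
\end{equation}

We cover $\Sigma$ by finitely many open sets $U$ with the following property: two of the coordinates, which we call $x^1,x^2$, map a neighbourhood of $\bar U$ diffeomorphically onto a disc, and $J=\{x^1,x^2\}_0>0$ there. We identify $p\in U$ with its image $q\in\R^2$, so that $dq=J\,dA$. For all $q\in\R^2$ put
\[
z_a=\hbar^{-1/2}(Q(x^a)-q^a),\qquad a=1,2.
\]
For $q\in U$, Lemma~\ref{lem:Q} and \eqref{eq:taylor} give
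\begin{equation}\label{eq:z}
\|z_av\|\le C|v|_1,\qquad\|z_az_{a'}v\|\le C|v|_2.
\end{equation}

Now take points $p_\alpha\in U$ and a free ultrafilter, along which we form limits. Write $[v]$ for the class of a bounded sequence of vectors in the Hilbert space ultraproduct of the $\C^{N_\alpha}$. Let $\cH$ be the closure of the set of all $[v]$ with $|v|_1$ bounded.

\begin{proposition}\label{prop:limit}
There is an identification $\cH=L^2(\R)\otimes\cK$ under which $b$ acts as $1\otimes\beta$, with $\eps^2\le\beta\le C$, and the operators
\begin{gather*}
Y_1^\infty=s\otimes\beta^{1/2},\qquad Y_2^\infty=-i\partial_s\otimes\beta^{1/2},\\
z_a^\infty=e_1^aY_1^\infty+e_2^aY_2^\infty,\qquad D^\infty=Y_1^\infty\otimes\sigma_1+Y_2^\infty\otimes\sigma_2
\end{gather*}
have the following properties. (Here $e_1,e_2$ is the limit of the bases.)
\begin{enumerate}
\item $Q(f)$ acts on $\cH$ as $\lim f(p_\alpha)$, and $(z_a\pm i)^{-1}$ acts as $(z_a^\infty\pm i)^{-1}$.
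\item If $v\in\C^N\otimes\C^2$ has $|v|_2$ bounded, then $[v]$ is in the domain of $D^\infty$ and $[Dv]=D^\infty[v]$.
\item $\dim\cK=\lim\rank P^\eps_{p_\alpha}$, where both sides may be infinite.
\end{enumerate}
\end{proposition}

\begin{proof}
The commutators of $z_a$ and $b$ with the $Y_j$ are bounded. So $b$ and $e^{i(tz_a+sb)}$ preserve boundedness of $|v|_1$, locally uniformly in $s,t$. By \eqref{eq:z}, $\|e^{itz_a}v-v\|\le C|t||v|_1$. Thus $e^{itz_a}$ induces a strongly continuous unitary group on $\cH$, whose generator we call $z_a^\infty$. Statement (1) follows from \eqref{eq:taylor} and by writing the resolvents as Laplace transforms. The two groups commute with $b$, since $[b,z_a]=O(\hbar^{1/2})$.

By Lemma~\ref{lem:Q} and \eqref{eq:taylor}, $[z_1,z_2]w=iJ(p)bw+o(1)|w|_1$. Integration in $s$ gives
\[
e^{isz_1}z_2e^{-isz_1}w=(z_2-sJ(p)b)w+o(1)|w|_1 .
\]
Comparing the groups generated by the two operators with Duhamel's formula, we obtain
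\[
e^{isz_1^\infty}e^{itz_2^\infty}e^{-isz_1^\infty}=e^{-istJb}e^{itz_2^\infty},\qquad J=\lim J(p_\alpha).
\]
Hence the operators $(Jb)^{-1/2}z_a^\infty$ satisfy the Weyl relations, and $b$ lies in their commutant. The Stone--von Neumann theorem gives the asserted identification, after a linear symplectic change of variables; note that $e_1^1e_2^2-e_2^1e_1^2=J$.

If $|v|_2$ is bounded, then $\|(e^{itz_a}-1-itz_a)v\|\le Ct^2$, so $z_a^\infty[v]=[z_av]$. The functions $x^a-q^a-e_1^a\phi_1-e_2^a\phi_2$ and $\phi_3$ vanish to second order at $p$. Therefore (2) follows from \eqref{eq:taylor}.

In terms of the number operator $\mathcal N$ of the harmonic oscillator,
\begin{equation}\label{eq:osc}
(D^\infty)^2=\begin{pmatrix}2\mathcal N\otimes\beta&0\\0&2(\mathcal N+1)\otimes\beta\end{pmatrix}.
\end{equation}
So $\ker D^\infty\cong\cK$, and the rest of the spectrum has modulus at least $\sqrt2\eps$. By (2) and \eqref{eq:elliptic}, eigenvectors of $D$ with bounded eigenvalues give eigenvectors of $D^\infty$. Hence $\|DP^\eps\|\to0$, and the ultraproduct of the ranges of $P^\eps$ lies in $\ker D^\infty$. Conversely, let $[v]\in\ker D^\infty$. For fixed $L$ we can write $(P^L-P^\eps)v=Dw$ with $|w|_2$ bounded, and then
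\[
\|[(P^L-P^\eps)v]\|^2=\langle[v],D^\infty[w]\rangle=0.
\]
By the definition of $\cH$, $[P^Lv]\to[v]$ as $L\to\infty$. Thus $[v]=[P^\eps v]$, which proves (3).
\end{proof}

\noindent We shall use this to prove statements for all $p$ and all large $\alpha$. If such a statement fails, one chooses offending points $p_\alpha$ in a single $U$, and an ultrafilter containing the set of offending indices.

\subsection{Completeness and multiplicity one}

For each $U$ choose a real $\zeta\in C_c^\infty(U)$, so that the sum of the $\zeta^2$ is $1$. Put
\[
g(t)=\sqrt{2/\pi}\,(t+i)^{-2},\qquad V_q=Q(\zeta)g(z_1)g(z_2).
\]
Since $\int|g|^2=1$, integration first over $q^2$ and then over $q^1$ gives the identity
\begin{equation}\label{eq:resolution}
\int_{\R^2}V_qV_q^\dagger\,dq=\hbar\,Q(\zeta)^2.
\end{equation}
The same computation for $(z_1+i)^{-1}(z_2/t+i)^{-1}$ shows that, for every measurable family of matrices $R_q$ and every $t>0$,
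\begin{equation}\label{eq:bessel}
\int_{\R^2}R_qR_q^\dagger\,dq\le\pi^2t\hbar\,\sup_q\|(z_2/t+i)(z_1+i)R_q\|^2.
\end{equation}

\begin{proposition}\label{prop:frame}
Set $P^L_q=0$ for $q\notin U$, and $R_q=(1-P^L_q)V_q$. There is a constant $C$ such that, for every $L\ge1$ and all sufficiently large $\alpha$,
\begin{equation}\label{eq:tail}
\int_{\R^2}R_qR_q^\dagger\,dq\le CL^{-1/2}\hbar.
\end{equation}
If $L$ is large enough, then
\begin{equation}\label{eq:frame}
c\hbar\le\int_\Sigma P^L_p\,dA\le C_L\hbar.
\end{equation}
\end{proposition}

\begin{proof}
In the proof of \eqref{eq:tail} the constants are independent of $L$. The matrices $z_1V_q$, $z_1^2V_q$, $z_2V_q$ and $z_2z_1V_q$ are bounded, uniformly in $q\in\R^2$. Indeed, $[z_2,(z_1+i)^{-1}]$ is bounded, and $[z_a,Q(\zeta)]=O(\hbar^{1/2})$, whence $[z_{a'},[z_a,Q(\zeta)]]=O(1)$.

We claim that $\|D^2P_q^LV_q\|\le C$ for $q\in U$ and large $\alpha$. Let $v$ be unit vectors in the range of $P^L_{p_\alpha}$. Applying Proposition~\ref{prop:limit} to $v$ and $Dv$ gives
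\[
[V^\dagger D^2v]=(V^\infty)^\dagger(D^\infty)^2[v],\qquad V^\infty=\lim\zeta(p_\alpha)\,g(z_1^\infty)g(z_2^\infty).
\]
The commutator $[z_1^\infty,z_2^\infty]=iJ\beta$ is bounded and central. Hence all $z_a^\infty z_{a'}^\infty V^\infty$ are bounded, and so is $(D^\infty)^2V^\infty$, by a constant that depends only on the bounds for $b$ and $J$. This proves the claim. By \eqref{eq:elliptic} and \eqref{eq:z}, it follows that $z_1^2R_q$, $z_2R_q$ and $z_2z_1R_q$ are bounded.

For $q\in U$ we can write $\phi_j\zeta=\sum_af_a\,(x^a-q^a)$ with $f_a$ bounded in $C^\infty(\Sigma)$. Thus $\|DV_q\|\le C$, and $\|R_q\|\le C/L$. For $q\notin U$ the function $\zeta$ itself has such a representation, so $\|R_q\|=\|V_q\|\le C\hbar^{1/2}\le C/L$. In both cases
\[
\|z_1R_q\|^2\le\|R_q\|\,\|z_1^2R_q\|\le C/L.
\]
Now \eqref{eq:bessel} with $t=L^{1/2}$ gives \eqref{eq:tail}.

The upper bound in \eqref{eq:frame} follows from \eqref{eq:elliptic}, \eqref{eq:z} and \eqref{eq:bessel} applied to $P_q^L$. For the lower bound, integrate $V_qV_q^\dagger\le CP_q^L+2R_qR_q^\dagger$ over $q$ and sum over the sets $U$. The left side becomes $\hbar(1+O(\hbar))$ by \eqref{eq:resolution}, and the last term is at most $\hbar/2$ for large $L$.
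\end{proof}

\begin{proposition}\label{prop:one}
For large $\alpha$, every $P^\eps_p$ has rank one. Moreover, $2\pi\hbar\Tr b\to|\Sigma|$.
\end{proposition}

\begin{proof}
By \eqref{eq:osc}, for large $\alpha$ no $D_p$ has the eigenvalue $\pm\eps$. Since $\Sigma$ is connected, $r_\alpha=\rank P_p^\eps$ is independent of $p$. By \eqref{eq:frame} there are points with $P^L_{p_\alpha}\ne0$. For these points $\cH\ne0$, so $r_\alpha\ge1$ for large $\alpha$.

Take a constant sequence $p\in U$. If $[a_1,a_2]=i\theta$ is a Schr\"odinger pair, the integral kernel of $g(a_1)g(a_2)$ shows that its squared Hilbert--Schmidt norm is $1/(2\pi\theta)$. Therefore $b^{1/2}V_q$ induces on $\cH\otimes\C^2$ an operator of squared Hilbert--Schmidt norm
\begin{equation}\label{eq:HS}
\frac{\zeta(p)^2}{\pi J(p)}\dim\cK .
\end{equation}
By testing on finite orthonormal sets, this is at most $\lim\|b^{1/2}V_q\|_F^2$, the norm being taken on $\C^N\otimes\C^2$. On the other hand, \eqref{eq:resolution} gives
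\begin{equation}\label{eq:trace}
\int_{\R^2}\|b^{1/2}V_q\|_F^2\,dq=2\hbar\Tr\big(bQ(\zeta)^2\big).
\end{equation}
Suppose that $r_\alpha\ge r$ along a subsequence. Fatou's lemma and summation over $U$ give $\liminf2\pi\hbar\Tr b\ge r|\Sigma|$ along it. By (S3), $r_\alpha=1$ for large $\alpha$, and $\liminf2\pi\hbar\Tr b\ge|\Sigma|$.

We now know that $\dim\cK=1$ in every limit. So $\beta$ is a number, and the rank of $P^L_p$ is bounded for each $L$. Consequently $\|b^{1/2}P_q^LV_q\|_F^2$ is bounded. Its limit equals $\beta\lim\|V_q^\dagger P_q^L\|_F^2$, which is at most \eqref{eq:HS}. By \eqref{eq:tail}, $\int\|b^{1/2}R_q\|_F^2dq\le CL^{-1/2}$. Insert $V_q=P_q^LV_q+R_q$ in \eqref{eq:trace}, use the reverse Fatou lemma on $U$, and let $L\to\infty$. This gives $\limsup2\pi\hbar\Tr b\le|\Sigma|$.
\end{proof}

\subsection{A Poincar\'e inequality and compactness}

Fix $L>\eps$ for which \eqref{eq:frame} holds, and write $P_p=P_p^L$. Let $\psi_p$ be a unit vector in the range of $P_p^\eps$. The \emph{symbol} of an $N\times N$ matrix $A$ is the smooth function
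\[
\av A(p)=\langle\psi_p,A\psi_p\rangle,
\]
which does not depend on the basis of $T_p\Sigma$.

\begin{proposition}\label{prop:poincare}
For all hermitian $A$ and all $p\in\Sigma$,
\[
\|(A-\av A(p))P_p\|+\hbar^{1/2}|\nabla\av A(p)|\le C\|[D_p,A]P_p\|.
\]
\end{proposition}

\begin{proof}
Since $\dim\cK=1$, the operator $D^\infty$ has the simple eigenvalues $0$ and $\pm\sqrt{2n\beta}$, $n\ge1$. By Proposition~\ref{prop:limit}, the eigenvalues of $D_p$ in $[-L-1,L+1]$ are therefore simple and at mutual distance at least $c$.

Let $\psi$ be a unit eigenvector of $D_p$ whose eigenvalue satisfies $\eps<|E|\le L$. Let $P'$ be the spectral projection for the open interval $(-|E|,|E|)$, and let $\sigma_+=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. In every limit, $\|\sigma_+\psi\|^2\to1/2$ and $\|D\sigma_+\psi\|^2\to(E^2-2\beta)/2$ by \eqref{eq:osc}. Since $|E|\,\|(1-P')\sigma_+\psi\|\le\|D\sigma_+\psi\|$, we get
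\begin{equation}\label{eq:link}
\|P'\sigma_+\psi\|\ge c.
\end{equation}

Put $\rho=\|[D_p,A]P_p\|$ and $a=\av A(p)$. For a unit eigenvector $\psi$ with $|E|\le L$ we have $(D-E)A\psi=[D,A]\psi$. Hence
\[
\|(A-a_\psi)\psi\|\le C\rho,\qquad a_\psi=\langle\psi,A\psi\rangle .
\]
We show that $|a_\psi-a|\le C\rho$ by induction over the boundedly many values of $|E|$, starting from $\psi_p$. The induction hypothesis gives $\|P'(A-a)\|=\|(A-a)P'\|\le C\rho$. Since $A$ commutes with $\sigma_+$,
\[
(a_\psi-a)P'\sigma_+\psi=P'(A-a)\sigma_+\psi-P'\sigma_+(A-a_\psi)\psi,
\]
and \eqref{eq:link} completes the step. This proves $\|(A-a)P_p\|\le C\rho$.

Finally, $\|\nabla D_p\|\le C\hbar^{-1/2}$. By the spectral gap, the component of $\nabla\psi_p$ orthogonal to $\psi_p$ is $O(\hbar^{-1/2})$. The gradient estimate follows from $\nabla\av A=2\operatorname{Re}\langle(A-a)\psi_p,\nabla\psi_p\rangle$.
\end{proof}

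\begin{theorem}\label{thm:rellich}
Let $A$ be a matrix sequence such that $\|A\|_2$ and all $\|\{Z^i,A\}\|_2$ are bounded. Then there are a subsequence and a function $a\in H^1(\Sigma)$ such that
\begin{equation}\label{eq:conv}
\limsup\|A-Q(f)\|_2\le C\|a-f\|_{L^2}\qquad\text{for all }f\in C^\infty(\Sigma,\C).
\end{equation}
\end{theorem}

\begin{proof}
We may assume that $A$ is hermitian. By \eqref{eq:frame} and the bound on the rank of $P_p$,
\begin{equation}\label{eq:L2}
c\|B\|_2^2\le\int_\Sigma\|BP_p\|^2dA\le C\|B\|_2^2
\end{equation}
for every $N\times N$ matrix $B$. The $\phi_j$ are linear combinations of $1,x^1,\dots,x^m,|x|^2$ with bounded coefficients. So \eqref{eq:fc2} and \eqref{eq:L2} give $\int\|[D_p,A]P_p\|^2dA\le C\hbar$. By Proposition~\ref{prop:poincare} and \eqref{eq:L2}, the symbols $\av A$ are bounded in $H^1(\Sigma)$. A subsequence therefore converges in $L^2$ to some $a\in H^1$. By \eqref{eq:taylor},
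\[
\|(A-Q(f))P_p\|\le C\|[D_p,A]P_p\|+|\av A(p)-f(p)|+C_f\hbar^{1/2},
\]
and the lower bound in \eqref{eq:L2} yields \eqref{eq:conv}.
\end{proof}

\section{The spectrum of a matrix regularization}\label{sec:reg}

\noindent If $\gh>0$, then $-\Dh$ is self-adjoint for the inner product $(A,B)=2\pi\hbar\Tr(A^\dagger\gh B)$, and
\[
(A,-\Dh B)=\cE(A,B):=2\pi\hbar\sum_j\Tr\big(\{A,X^j\}^\dagger\gh^{-1}\{B,X^j\}\big).
\]
As in \cite{AHH}, in this section $\gh$ and $\Kh$ may be any sequences that approximate $\gamma$ and $K$.

\begin{theorem}\label{thm:spectrum}
Let $\Sigma\subset\R^m$ be an embedded surface and $T$ a unital matrix regularization of $(\Sigma,\omega)$. Let $X^i=T(x^i)$, and let $\gh=T(\gamma)+o(1)$ be hermitian. Then
\[
\lim_{\alpha\to\infty}\lh_k=\lambda_k(\Sigma)\qquad\text{for all }k\ge0.
\]
If moreover $\Kh=T(K)+o(1)$ satisfies $\Kh\ge\kappa>0$, then $\lim\lh_k\ge\kappa\,l(l+1)$ for $k\ge l^2$.
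\end{theorem}

\begin{proof}
The maps $T$ induce a unital $*$-homomorphism from $C^\infty(\Sigma,\C)$ to the $C^*$-algebra of bounded matrix sequences modulo null sequences. The image of $f$ is normal with spectrum in $f(\Sigma)$, so the homomorphism extends to $C(\Sigma)$. The Fourier representation of $u(X)$ then shows that $u(X)=T(u|_\Sigma)+o(1)$. Since $\{f,h\}=\gamma\{f,h\}_0$ and $\int\gamma\omega=|\Sigma|$, the matrices $Z^i=X^i$ and $b=T(\gamma)$ form a sheet over $\Sigma$, with $Q(f)=T(f)+o(1)$. Also $c\le\gh\le C$.

Definition~\ref{def:reg} gives $(T(f),T(h))\to\int\bar fh\,dA$. If $(A,A)$ and $\cE(A,A)$ are bounded, it also gives
\begin{equation}\label{eq:weak}
\begin{split}
\cE(T(f),A)&=2\pi\hbar\sum_j\Tr\big(T(\gamma^{-1}\{f,x^j\})^\dagger\{A,X^j\}\big)+o(1)\\
&=-2\pi\hbar\sum_j\Tr\big(\{T(\gamma^{-1}\{f,x^j\}),X^j\}^\dagger A\big)+o(1)\\
&=-(T(\Delta f),A)+o(1).
\end{split}
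\end{equation}
Using the images under $T$ of the first $k+1$ eigenfunctions in the min-max principle, we obtain $\limsup\lh_k\le\lambda_k$.

Conversely, let $A_0,\dots,A_k$ be orthonormal eigenmatrices for $\lh_0,\dots,\lh_k$. Pass to a subsequence on which $\lh_j\to\mu_j$, with $\mu_k=\liminf\lh_k$. By Theorem~\ref{thm:rellich} we may assume that each $A_j$ has a limit $a_j$ in the sense of \eqref{eq:conv}. Approximating $a_j$ by smooth functions shows that
\[
(A_i,A_j)\to\int\bar a_ia_j\,dA,\qquad(T(f),A_j)\to\int\bar fa_j\,dA.
\]
So the $a_j$ are orthonormal, and \eqref{eq:weak} shows that $-\Delta a_j=\mu_ja_j$ weakly. Hence $\lambda_k\le\mu_k$.

If $\Kh\ge\kappa$, then $\int(K-\kappa)f^2\omega=\lim2\pi\hbar\Tr\big(T(f)(\Kh-\kappa)T(f)\big)\ge0$ for all real $f$. Thus $K\ge\kappa$, and Theorem~\ref{thm:LWX} applies.
\end{proof}

\begin{remark}
The theorem remains true for non-hermitian $\gh=T(\gamma)+o(1)$, if eigenvalues are ordered by modulus and counted with algebraic multiplicity. Indeed, with $\delta_j=\{\cdot,X^j\}$ one has $(1-\Dh)^{-1}=(\gh+\sum\delta_j^*\gh^{-1}\delta_j)^{-1}\gh$. Replacing $\gh$ by $T(\gamma)$ changes the form in parentheses by a relative error $o(1)$, and hence the resolvent by $o(1)$ in norm.
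\end{remark}

\section{Three matrices of positive curvature}\label{sec:three}

\noindent From now on no surface is given, and $\gh,\Kh,\chih,\Dh$ are defined by \eqref{eq:gamma}--\eqref{eq:Delta}.

\begin{definition}
Let $\Lambda=(\Lambda_0,\Lambda_1,\dots)$ be a sequence of positive numbers. Hermitian matrices $X^1,\dots,X^m$ are \emph{$\Lambda$-regular at scale $\hbar$} if $\gh\ge\Lambda_0^{-1}$, $\|X^i\|\le\Lambda_1$, and
\[
\|\{X^{i_1},\{X^{i_2},\dots,\{X^{i_{r-1}},X^{i_r}\}\dots\}\}\|\le\Lambda_r
\]
for all $r\ge2$ and all indices.
\end{definition}

\noindent For instance, the embedding coordinates in a smooth unital matrix regularization in the sense of \cite{AHH} are $\Lambda$-regular for some $\Lambda$ and all large $\alpha$. In Sections~\ref{sec:gauss} and \ref{sec:symbols} we fix $\Lambda$, constants $\kappa,\delta>0$, and a sequence of $\Lambda$-regular triples such that
\begin{equation}\label{eq:hyp}
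\hbar\to0,\qquad\Kh\ge\kappa,\qquad\chih\le4-\delta.
\end{equation}
Since $\chih\ge\hbar N\kappa/\Lambda_0$, we have $N\le C/\hbar$.

\subsection{The Gauss map}\label{sec:gauss}

Let $\cA$ be the smallest complex algebra of matrix sequences that contains $1$, $\hbar$, $X^i$ and $\gh^{\pm1}$ and is closed under the bracket. It is closed under adjoints, and its elements are bounded. For the elements built without $\gh^{\pm1}$, boundedness follows from the Jacobi identity and the Leibniz rule. In general, write $\gh^{\pm1}$ as Cauchy integrals of $(w-\gh^2)^{-1}$ over a fixed contour and use
\[
\{A,(w-\gh^2)^{-1}\}=(w-\gh^2)^{-1}\{A,\gh^2\}(w-\gh^2)^{-1}.
\]
The quotient $\cA/\hbar\cA$ is a commutative Poisson algebra. We first show that the bound on $N$ makes its bracket asymptotically two-dimensional.

\begin{lemma}\label{lem:pfaff}
For all hermitian $A_1,\dots,A_4\in\cA$,
\[
\{A_1,A_2\}\{A_3,A_4\}-\{A_1,A_3\}\{A_2,A_4\}+\{A_1,A_4\}\{A_2,A_3\}=o(1).
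\]
\end{lemma}

\begin{proof}
Let $B_0$ be the hermitian part of the left side; the rest is $O(\hbar)$. Suppose that, along a subsequence, $B_0$ has a unit eigenvector $v_0$ whose eigenvalue satisfies $|\mu_0|\ge c$. Let $B_1,\dots,B_r$ be a list of all $A_i$, $\{A_i,A_j\}$ and $\{\{A_i,A_j\},A_k\}$. For $\mu\in\R^r$ put
\[
w_j=\hbar^{-1/2}(B_j-\mu_j),\qquad v_\mu=\hbar^{-r/4}g(w_r)\cdots g(w_1)v_0,
\]
with $g$ as in Section~\ref{sec:coherent}. Both $(B_j-\mu_j)g(w_j)$ and $[B_i,g(w_j)]$ are of the form $O(\hbar^{1/2})(w_j+i)^{-1}$. Integrating successively over $\mu_r,\dots,\mu_1$, we find
\[
\int\|v_\mu\|^2d\mu=1,\qquad\sum_{j=0}^r\int\|(B_j-\mu_j)v_\mu\|^2d\mu\le C\hbar.
\]
So there are a unit vector $v$ and bounded numbers $\mu_j$ with $(B_j-\mu_j)v=O(\hbar^{1/2})$ for $0\le j\le r$. The numbers belonging to the $\{A_i,A_j\}$ form a $4\times4$ matrix with determinant $\mu_0^2+O(\hbar^{1/2})$.

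For $t\in\R^4$ with $|t|\le\hbar^{1/6}$, put $A_t=\sum t_jA_j$ and $v(t)=e^{-iA_t/\hbar}v$. Taylor's formula gives
\[
e^{iA_t/\hbar}A_je^{-iA_t/\hbar}=A_j+\{A_j,A_t\}+\tfrac12\{\{A_j,A_t\},A_t\}+O(|t|^3).
\]
Hence $(A_j-F_j(t))v(t)=O(\hbar^{1/2})$, where $F:\R^4\to\R^4$ is a quadratic map with bounded coefficients and $|\det F'(0)|\ge c$. The image under $F$ of the ball $|t|\le\hbar^{1/6}$ has volume at least $c\hbar^{2/3}$. For a large constant $M$ and $a\in\R^4$, let
\[
W_a=\prod_{j=1}^4\Big(1+i\,\frac{A_j-a_j}{M\hbar^{1/2}}\Big)^{-1}.
\]
For $a=F(t)$ we have $\|W_av(t)-v(t)\|\le C/M\le1/2$. Therefore
\[
c\hbar^{2/3}\le\int_{\R^4}\|W_a\|_F^2\,da=(\pi M)^4\hbar^2N.
\]
This gives $N\ge c\hbar^{-4/3}$, contradicting $N\le C/\hbar$.
\end{proof}

\noindent With summation over repeated indices, define the discrete Gauss map $n$ by
\[
\Theta^i=\tfrac12\epsilon_{ijk}\{X^j,X^k\},\qquad n^i=\tfrac12(\gh^{-1}\Theta^i+\Theta^i\gh^{-1}),
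\]
and let $b$ be the hermitian part of $\frac12\epsilon_{ijk}\{n^i,n^j\}n^k$.

\begin{proposition}\label{prop:gauss}
Modulo $\hbar\cA$ one has
\begin{equation}\label{eq:sphere}
n^in^i=1,\qquad\{n^i,n^j\}=\epsilon_{ijk}\,b\,n^k.
\end{equation}
Moreover $b=\gh\Kh+o(1)$, the matrices $n^1,n^2,n^3,b$ form a sheet over the unit sphere $S^2$, and $\chih\to2$.
\end{proposition}

\begin{proof}
The first relation follows from $\Theta^i\Theta^i=\gh^2$. Taking its bracket with $n^j$ gives $n\times v=0$ in $\cA/\hbar\cA$, where $v^k=\frac12\epsilon_{ijk}\{n^i,n^j\}$. Thus $v=(n\cdot v)n$, which is the second relation.

The closure of $\cA$ modulo null sequences is a commutative $C^*$-algebra. So it is enough to check $b=\gh\Kh$ at each of its characters. Fix a character, and denote the values of $\gh,\Kh,\Theta,n,b$ by $\gamma,K,\Theta,n,b$. Since $\gamma>0$, we may assume that the value of $\{X^1,X^2\}$ is nonzero. Let $\partial_1A$ and $\partial_2A$ be the values of $\{A,X^2\}$ and of $\{X^1,A\}$, the latter divided by that of $\{X^1,X^2\}$. These functionals satisfy the Leibniz rule. By Lemma~\ref{lem:pfaff}, the value of $\{A,B\}$ is $\partial_1A\,\partial_2B-\partial_2A\,\partial_1B$. In particular,
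\[
\partial_1X\times\partial_2X=\gamma n,\qquad\partial_1n\times\partial_2n=bn.
\]
Put $h_{aa'}=\partial_an\cdot\partial_{a'}X$. The scalar product of the last two identities gives $\det h=\gamma b$. We have $\partial_a\Theta\cdot\partial_{a'}X=\gamma h_{aa'}$, so the Jacobi identity $\{\Theta^i,X^i\}=0$ says that $h_{12}=h_{21}$. For $m=3$, formula \eqref{eq:K} becomes
\[
\gamma^4K=-\tfrac12\{\Theta^i,X^j\}\{\Theta^j,X^i\}
=\gamma^2\big(h_{11}h_{22}-\tfrac12h_{12}^2-\tfrac12h_{21}^2\big)=\gamma^3b,
\]
as required.

It follows that $b\ge c$ and $\hbar\Tr b=\chih+o(1)$. Since $|S^2|=4\pi$, the hypothesis $\chih\le4-\delta$ gives (S3). A smooth function vanishing on $S^2$ is a smooth multiple of $|x|^2-1$, so \eqref{eq:fc1} and \eqref{eq:sphere} give (S1) and (S2). Finally, $\chih\to2$ by Proposition~\ref{prop:one}.
\end{proof}

\subsection{Smooth symbols}\label{sec:symbols}

We now use the notation of Section~\ref{sec:coherent} for this sheet over $S^2$. Let $\cC$ be the algebra of sequences of functions that are bounded in $C^\infty(S^2)$. Let $\cS$ be the algebra of bounded matrix sequences $F$ for which every $\{n^{i_1},\dots,\{n^{i_r},F\}\dots\}$ is bounded. It contains $\cA$ and $b^{-1}$. We write $\equiv$ for equality modulo $\hbar\cS$.

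The iterated brackets of $e^{itn^j}$ with the $n^i$ grow at most polynomially in $t$. Thus $Q(\cC)\subset\cS$. The remainders in \eqref{eq:fc1}, and in \eqref{eq:fc3} for $A=F\in\cS$, are $\hbar$ times integrals of products of such exponentials with $\{n^i,n^j\}$ or $\{n^j,\{n^i,F\}\}$. So they lie in $\hbar\cS$. By \eqref{eq:sphere}, it follows that $u(n)\equiv0$ for bounded sequences of smooth functions $u$ vanishing on $S^2$. For $f,h\in\cC$ and $F\in\cS$ we conclude that
\begin{equation}\label{eq:smooth}
Q(f)Q(h)\equiv Q(fh),\quad\{Q(f),F\}\in\cS,\quad\{Q(f),Q(h)\}\equiv b\,Q(\{f,h\}_0).
\end{equation}
By Proposition~\ref{prop:poincare} and \eqref{eq:fc2}, every $F\in\cS$ satisfies
\begin{equation}\label{eq:local}
(F-\av F(p))P_p=O(\hbar^{1/2}).
\end{equation}

\begin{lemma}\label{lem:derivative}
For $F\in\cS$, uniformly in $p$ and in the oriented orthonormal basis $e_1,e_2$,
\[
\av b\,\partial_{e_2}\av F=\sum_ie_1^i\av{\{Q(x^i),F\}}+O(\hbar^{1/2}).
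\]
\end{lemma}

\begin{proof}
Let $F$ be hermitian. Write $\psi=\psi_p$, $D\psi=E\psi$, $\psi'=\hbar^{1/2}\partial_{e_2}\psi_p$ and $\beta=\av b(p)$. The derivative of $\phi_j$ with respect to $p$ in the direction $e_2$ is a function whose value at $p$ is $-\delta_{j2}$. Differentiating the eigenvalue equation and using \eqref{eq:taylor} gives
\[
(D-E)\psi'=\sigma_2\psi+O(\hbar^{1/2})\quad\text{modulo }\C\psi.
\]
We have $\{\phi_1,\phi_j\}_0(p)=\delta_{j2}$. So \eqref{eq:taylor}, \eqref{eq:smooth} and \eqref{eq:local} give
\[
(D-E)Y_1\psi=[D,Y_1]\psi=-i\beta\sigma_2\psi+O(\hbar^{1/2}).
\]
By the spectral gap, $Y_1\psi=-i\beta\psi'+O(\hbar^{1/2})$ modulo $\C\psi$. The vector $w=(F-\av F(p))\psi$ is orthogonal to $\psi$, and it is $O(\hbar^{1/2})$. Hence
\[
\langle\psi,[Y_1,F]\psi\rangle=-2i\operatorname{Im}\langle w,Y_1\psi\rangle
=2i\beta\operatorname{Re}\langle w,\psi'\rangle+O(\hbar)
=i\beta\hbar^{1/2}\partial_{e_2}\av F+O(\hbar).
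\]
Since $[Y_1,F]=i\hbar^{1/2}\sum_ie_1^i\{Q(x^i),F\}$, this is the assertion.
\end{proof}

\begin{proposition}\label{prop:iso}
The map $Q$ induces an isomorphism of algebras $\cC/\hbar\cC\to\cS/\hbar\cS$. If $F\equiv Q(f)$ with $f$ real, and $F\ge\mu$ for a constant $\mu$, then $f\ge\mu-C\hbar$.
\end{proposition}

\begin{proof}
If $p$ is a minimum point of $f$, then $\av{Q(f)}(p)=f(p)+O(\hbar)$ by \eqref{eq:taylor}. This proves the last statement. It also shows that $Q(f)\equiv0$ implies $\sup|f|=O(\hbar)$. In that case $Q(\{x^i,f\}_0)\equiv0$ as well, by \eqref{eq:smooth}. The vector fields $\{x^i,\cdot\}_0$ span the tangent spaces, so iteration gives $f\in\hbar\cC$. This proves injectivity.

To prove surjectivity, let $F\in\cS$ be hermitian. We first approximate its symbol by an element of $\cC$. Let $\cF$ be the algebra of sequences of functions generated by $C^\infty(S^2)$, by $1/\av b$, and by the symbols of the elements of $\cS$. Its elements are bounded. By Lemma~\ref{lem:derivative}, each smooth vector field maps $\cF$ into $\cF+O(\hbar^{1/2})$, with the error in the supremum norm. In particular the elements of $\cF$ are uniformly Lipschitz.

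Let $a\in\cF$ be real and supported in a fixed compact subset of a coordinate square. Repeated integration by parts shows that its Fourier coefficients satisfy
\[
|a_\xi|\le C_r\big((1+|\xi|)^{-r}+\hbar^{1/2}\big),\qquad\xi\in\mathbb Z^2,\ r=0,1,2,\dots
\]
Let $f$ be the trigonometric polynomial formed by the terms with $|a_\xi|\ge\hbar^{1/4}$. For each $r$ and all large $\alpha$, these terms satisfy $|a_\xi|\le2C_r(1+|\xi|)^{-r}$. So $f$ is bounded in $C^\infty$. Split the remaining terms at $|\xi|=\hbar^{-1/8}$, and use the Lipschitz bound for the high frequencies. This gives $\|a-f\|_{L^2}^2\le C\hbar^{1/4}$. A bounded, uniformly Lipschitz function $u$ of two variables satisfies $\sup|u|^4\le C\|u\|_{L^2}^2$, so $\sup|a-f|\le C\hbar^{1/16}$. By means of a partition of unity and cutoffs, we obtain a real $f\in\cC$ with
\[
\sup|\av F-f|\le C\hbar^{1/16}.
\]

Put $B=F-Q(f)\in\cS$. By \eqref{eq:taylor} and \eqref{eq:local}, $\|BP_p\|\le C\hbar^{1/16}$. By \eqref{eq:smooth}, $[Y_j,B]=O(\hbar^{1/2})$ and $[Y_j,[Y_k,B]]=O(\hbar)$, so $[D^2,B]P_p=O(\hbar^{1/2})$. Thus also $\|D^2BP_p\|\le C\hbar^{1/16}$. Apply \eqref{eq:bessel} to $BP_p$ on each $U$, using \eqref{eq:elliptic} and \eqref{eq:z}. Together with \eqref{eq:frame} this gives
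\[
c\hbar\,BB^\dagger\le\int_{S^2}BP_pB^\dagger\,dA\le C\hbar\cdot\hbar^{1/8}.
\]
Hence $B=O(\hbar^{1/16})$.

Each derivation $d=\{n^i,\cdot\}$ generates a group of isometries. It therefore satisfies the Landau--Kolmogorov inequalities $\|dG\|\le C_r\|G\|^{1-1/r}\|d^rG\|^{1/r}$. By induction, every iterated bracket of $B$ with the $n^i$ is $O(\hbar^\eta)$ for all $\eta<1/16$. We have shown that $\cS=Q(\cC)+\hbar^{1/20}\cS$. Using this twenty times gives $\cS=Q(\cC)+\hbar\cS$.
\end{proof}

\subsection{The bound on the eigenvalues}

\begin{theorem}\label{thm:main}
Given $\Lambda$, numbers $\kappa,\delta>0$ and an integer $k\ge1$, there are constants $C,\hbar_0>0$ with the following property. Let $X^1,X^2,X^3$ be hermitian $N\times N$ matrices that are $\Lambda$-regular at a scale $\hbar\le\hbar_0$, and assume that
\[
\Kh\ge\kappa,\qquad\chih\le4-\delta.
\]
Then $N^2>k$ and
\begin{equation}\label{eq:main}
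\lh_k\ge\kappa\,l(l+1)-C\hbar,\qquad l=\lfloor\sqrt k\rfloor.
\end{equation}
More precisely, there is a smooth closed convex surface in $\R^3$ with $K\ge\kappa-C\hbar$ whose eigenvalues satisfy $|\lh_j-\lambda_j|\le C\hbar$ for $0\le j\le k$. Furthermore, $\chih\to2$ as $\hbar\to0$, uniformly among all such triples.
\end{theorem}

\begin{proof}
The last statement is contained in Proposition~\ref{prop:gauss}. If the rest were false, there would be a sequence satisfying \eqref{eq:hyp} whose $\alpha$th term violates the conclusion with $C=\alpha$. So it suffices to prove the conclusion, with a fixed $C$, along a subsequence of any sequence that satisfies \eqref{eq:hyp}.

\emph{The surfaces.} By Proposition~\ref{prop:iso} there are real $y^i_\alpha,\beta_\alpha\in\cC$ with $X^i\equiv Q(y^i_\alpha)$, $b\equiv Q(\beta_\alpha)$ and $\beta_\alpha\ge c$. Equip $S^2$ with the form $\omega_\alpha=\beta_\alpha^{-1}dA$, whose bracket is $\{f,h\}_\alpha=\beta_\alpha\{f,h\}_0$. Both $\{Q(\cC),\hbar\cS\}$ and $\{\hbar\cS,\hbar\cS\}$ lie in $\hbar\cS$. So \eqref{eq:smooth} shows that $F\equiv Q(f)$ and $H\equiv Q(h)$ imply
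\begin{equation}\label{eq:dictionary}
FH\equiv Q(fh),\qquad\{F,H\}\equiv Q(\{f,h\}_\alpha).
\end{equation}
Let $\gamma_\alpha=(\sum_{i<j}\{y_\alpha^i,y_\alpha^j\}_\alpha^2)^{1/2}$. By Proposition~\ref{prop:iso}, $\gh\equiv Q(h)$ with $h\ge c$ and $h^2-\gamma_\alpha^2\in\hbar\cC$. It follows that $\gamma_\alpha\ge c$ and $\gh^{\pm1}\equiv Q(\gamma_\alpha^{\pm1})$. In particular $y_\alpha:S^2\to\R^3$ is an immersion. Let $K_\alpha$ and $\Delta_\alpha$ be its curvature and Laplacian. They are given by the same bracket formulas as $\Kh$ and $\Dh$, so
\begin{equation}\label{eq:compare}
\Kh\equiv Q(K_\alpha),\qquad\Dh Q(f)\equiv Q(\Delta_\alpha f)\quad\text{for }f\in\cC.
\end{equation}
Hence $K_\alpha\ge\kappa-C\hbar>0$. By Hadamard's theorem, a closed immersed surface of positive curvature in $\R^3$ is embedded and convex. We call this surface $\Sigma_\alpha$.

\emph{Convergence of the spectrum.} Pass to a subsequence on which $y_\alpha\to y$ and $\omega_\alpha\to\omega$ in $C^\infty$. Then $y$ is an immersion with $K\ge\kappa$, so it embeds $S^2$ as a surface $\Sigma$. Choose real linear functionals $\mu_i$ with $\mu_i(y^j)=\delta_{ij}$, and put
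\[
T(f)=Q(f)+\sum_i\mu_i(f)\big(X^i-Q(y^i)\big).
\]
Then $T(y^i)=X^i$, and $T(f)\equiv Q(f_\alpha)$ with $f_\alpha\to f$ in $C^\infty$. By \eqref{eq:dictionary}, $T$ satisfies the first four conditions of Definition~\ref{def:reg}, and $\gh=T(\gamma)+o(1)$. The distributions $f\mapsto2\pi\hbar\Tr Q(f)$ are bounded, so along a subsequence they converge, uniformly on bounded sets. The limit annihilates all Poisson brackets, and is therefore a constant multiple $r\omega$. Since $\int\beta_\alpha\omega_\alpha=4\pi$ and $2\pi\hbar\Tr b\to4\pi$, we have $r=1$. Thus $T$ is a unital matrix regularization of $(\Sigma,\omega)$, and $N\to\infty$. Theorem~\ref{thm:spectrum} gives $\lh_j\to\lambda_j(\Sigma)$ for all $j$.

\emph{The rate.} Write $\lambda_j=\lambda_j(\Sigma_\alpha)$; these numbers also tend to $\lambda_j(\Sigma)$. Choose $k'\ge k$ with $\lambda_{k'}(\Sigma)<\lambda_{k'+1}(\Sigma)$. Orthonormal eigenfunctions $u_0,\dots,u_{k'}$ of $\Delta_\alpha$ belong to $\cC$, by elliptic regularity. By \eqref{eq:compare},
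\[
(\Dh+\lambda_j)Q(u_j)=O(\hbar),
\]
and the Gram matrix $\big((Q(u_i),Q(u_j))\big)$ tends to the identity. For an interval $I$, let $\Pi$ be the spectral projection of $-\Dh$ for the $M\hbar$-neighbourhood of $I$. If $\lambda_j\in I$, then $\|(1-\Pi)Q(u_j)\|_2\le C/M$. For a large constant $M$, the projection $\Pi$ is therefore injective on the span of these $Q(u_j)$.

The choice $I=[0,\lambda_j]$ gives $\lh_j\le\lambda_j+M\hbar$. The choice $I=[\lambda_j,\lambda_{k'}]$ gives $k'-j+1$ eigenvalues of $-\Dh$ in $[\lambda_j-M\hbar,\lambda_{k'}+M\hbar]$. Their indices are at most $k'$, since $\lh_{k'+1}\to\lambda_{k'+1}(\Sigma)$. Hence $\lh_j\ge\lambda_j-M\hbar$. Finally, \eqref{eq:main} follows from Theorem~\ref{thm:LWX} applied to $\Sigma_\alpha$.
\end{proof}

\subsection{Three examples}

We close by showing in which respects Theorem~\ref{thm:main} is optimal.

\begin{example}[The leading term and the number $4$]
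Let $S^i_N$ generate the $N$-dimensional irreducible representation of $su(2)$, and let $\hbar=2/\sqrt{N^2-1}$. For the fuzzy sphere $X^i=\hbar S^i_N$ one has $\gh=\Kh=1$ and $\chih\to2$. The operator $-\Dh$ is the Casimir operator, so $\lh_k=l(l+1)$ with $l=\lfloor\sqrt k\rfloor$.

Now take $X^i=\hbar(S_N^i\oplus S^i_{N+1})$. These triples are $\Lambda$-regular for a fixed $\Lambda$, with $\gh=1+o(1)$, $\Kh=1+o(1)$ and $\chih\to4$. However, $\lh_1=0$. The spin $\frac12$ parts of the off-diagonal blocks also give nonzero eigenvalues that tend to $3/4$. So $4$ cannot be replaced by a larger number. It would not help to require irreducibility, since irreducible triples are dense and a perturbation of size $e^{-1/\hbar}$ preserves regularity and all these limits.
\end{example}

\begin{example}[The error term]
Let $h(s)=s+(s^2-1)/4$, which is a diffeomorphism of $[-1,1]$, and let $r=1-h^2$. Put $\hbar=2/N$, and let $t$ be the diagonal matrix with entries $t_j=-1+(j-\frac12)\hbar$. Let $W$ have the nonzero entries $W_{j+1,j}=r(t_j+\hbar/2)^{1/2}$, and set
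\[
X^1+iX^2=W,\qquad X^3=h(t).
\]
Since $r(\pm1)=0$,
\[
[t,W]=\hbar W,\qquad W^\dagger W=r(t+\hbar/2),\qquad WW^\dagger=r(t-\hbar/2).
\]
All iterated brackets are thus fixed polynomials in $t,W,W^\dagger,\hbar$, and they are bounded. For $\hbar=0$ the relations describe the unit sphere, with $\gamma=h'(t)$.

The expressions $\gh^2$ and $\gh^2\Kh\gh^2$ are invariant under $W\mapsto e^{i\theta}W$, so the relations reduce them to polynomials in $t$ and $\hbar$. These can be taken even in $\hbar$, because the expressions and the relations are invariant under $(W,W^\dagger,\hbar)\mapsto(W^\dagger,W,-\hbar)$. Therefore
\[
\gh=h'(t)+O(\hbar^2),\qquad\Kh=1+O(\hbar^2),\qquad\chih\to2.
\]
Let $I=\int_{-1}^1h''r\,ds>0$. By the midpoint and trapezoidal rules, up to errors $O(\hbar^2)$,
\begin{align*}
\frac{(W,W)}{2\pi}&=\int_{-1}^1h'(s+\tfrac\hbar2)\,r(s)\,ds=\frac43+\frac{\hbar I}2,\\
\frac{\cE(W,W)}{2\pi}&=\int_{-1}^1\Big(\frac{r'(s)^2}{2h'(s)}+\frac{h'(s)^2r(s)}{h'(s+\frac\hbar2)}\Big)ds=\frac83-\frac{\hbar I}2.
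\end{align*}
Since $(1,W)=0$, it follows that
\[
\lh_1\le2-\tfrac98I\hbar+O(\hbar^2).
\]
Multiplying the $X^i$ by $1-C\hbar^2$ achieves $\Kh\ge1$ and preserves this estimate. Thus the error in \eqref{eq:main} cannot be improved to $o(\hbar)$.
\end{example}

\begin{example}[Four matrices]
Use cylindrical coordinates $(t,\varphi)$ on $S^2$, and put $\rho=\sqrt{1-t^2}$. The quotient $\int_{-1}^1\rho\,u'^2dt\big/\int_{-1}^1\rho\,u^2dt$ equals $4/3$ for $u=\rho$. By truncating and smoothing, fix $u\in C_c^\infty(-1,1)$ for which it is less than $3/2$.

On $S^2$, the equator traversed three times is regularly homotopic to the equator traversed once \cite{Sma}. Let $\Gamma(s,\cdot)$ be a smooth family of immersed loops in $S^2$ that equals the former for $s\le1$ and the latter for $s\ge2$. For small $\eta,\tau>0$ define an immersion $x:S^2\to\R^4$ by
\[
x=(\tau y,t),\qquad y(t,\varphi)=\rho\,\Gamma(-\eta\log\rho,\varphi).
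\]
Outside the region $1\le-\eta\log\rho\le2$, it locally parametrizes the ellipsoid with semi-axes $\tau,\tau,1$, which has $K\ge1$. On that compact region the Gauss equation gives, uniformly,
\[
\lim_{\tau\to0}K=\frac{y_{tt}^\perp\cdot y_{\varphi\varphi}^\perp-|y_{t\varphi}^\perp|^2}{|y_\varphi|^2}=\rho^{-4}(1+O(\eta)).
\]
Here $\perp$ denotes the part orthogonal to $y_\varphi$. We have used $y_{tt}=-\rho^{-3}(\Gamma+O(\eta))$, $y_{t\varphi}^\perp=O(\eta/\rho)$ and $\Gamma\cdot\Gamma_{\varphi\varphi}=-|\Gamma_\varphi|^2$. Choosing first $\eta$ and then $\tau$ small, we arrange that, in the induced metric,
\[
K>\tfrac9{10},\qquad\int|\nabla u|^2dA<\tfrac32\int u^2dA,
\]
and that $x\circ R=x$ near the support of $u$, where $R$ is the rotation by $2\pi/3$.

Let $T$ be the Berezin--Toeplitz quantization of the round $S^2$. It is a rotation equivariant unital matrix regularization, and $T(f)T(h)$ has an asymptotic expansion $\sum\hbar^jT(C_j(f,h))$ with bidifferential operators $C_j$ \cite{BMS,Sch}. The matrices $X^i=T(x^i)$ are therefore $\Lambda$-regular for some $\Lambda$, and they satisfy $\Kh\ge9/10$ and $\chih\to2$.

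Let $G$ be a unitary matrix with $GT(f)G^\dagger=T(f\circ R)$, and put $A=T(u)G$. The functions $u$ and $x^i\circ R-x^i$ have disjoint supports, so $\{A,X^i\}=T(\{u,x^i\})G+o(1)$. Hence
\[
(A,A)\to\int u^2dA,\qquad\cE(A,A)\to\int|\nabla u|^2dA.
\]
Next, let $w=\rho e^{i\varphi}$ and $f=\gamma u/w$. Cyclicity of the trace gives
\[
\Tr\big(T(w)T(f)G\big)=e^{2\pi i/3}\Tr\big(T(f)T(w)G\big).
\]
After multiplication by $2\pi\hbar$, both traces equal $(1,A)+o(1)$, so $(1,A)\to0$. Consequently
\[
\limsup\lh_1\le\tfrac32<2\cdot\tfrac9{10},
\]
and Theorem~\ref{thm:main} does not extend to four matrices. The example also shows that the surface in Theorem~\ref{thm:spectrum} cannot be allowed to be merely immersed.
\end{example}

\end{document}
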